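\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PF}{\mathsf{PF}}
\newcommand{\nuPF}{\mathsf{nuPF}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\limp}{\multimap}
\newcommand{\oc}{{!}}
\newcommand{\zip}{\circledast}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\s}[1]{\mathsf{#1}}
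\newcommand{\bb}{{\perp\perp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\er}[1]{\lfloor #1\rfloor}
\newcommand{\cast}[1]{\langle #1\rangle}
\newcommand{\live}[1]{\langle #1\rangle^{\bullet}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\lett}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}

\title{Parsimonious System F has the strength of Peano arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parsimonious logic reads $\oc A$ as a type of streams and has neither contraction nor digging. It captures polynomial time when type variables are instantiated by $\oc$-free types only. We determine its expressive power without this restriction: parsimonious System~F represents exactly the provably recursive functions of Peano arithmetic. Soundness rests on a realisability model in which a term that is correct for all recursively enumerable interpretations of a type variable is correct for all interpretations. Completeness follows from a store-passing translation of G\"odel's System~$\T$.

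With non-uniform streams over finite data, the same method yields exactly the functions that are bounded by a provably recursive function of Peano arithmetic.
\end{abstract}

\section{Introduction}

System~F owes its strength to two features: a type variable may be instantiated by any type, and an argument may be used any number of times. Girard proved that it represents the provably recursive functions of second-order arithmetic~\cite{GLT}. Restricting the first feature gives much smaller classes, such as the elementary functions~\cite{AJ} or the provably recursive functions of Peano arithmetic $\PA$~\cite{AC}. Restricting the second is the method of light logics~\cite{LLL} and of linear recursion schemes. For instance, System~$\T$ without contraction represents only the primitive recursive functions~\cite{DL}, and so does its cyclic counterpart~\cite{KPP}.

Mazza's \emph{parsimonious logic}~\cite{Mazza14,Mazza15} restricts duplication in a particularly simple way. The modality $\oc$ is a monoidal functor satisfying Milner's law $\oc A\cong A\otimes\oc A$. Contraction ($\oc A\limp\oc A\otimes\oc A$) and digging ($\oc A\limp\oc\oc A$) are absent. The simply typed calculus captures logarithmic space~\cite{Mazza15}. Adding quantifiers that are instantiated by $\oc$-free types, together with non-uniform streams, gives $\mathbf{P}/\mathsf{poly}$~\cite{MT}.

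Acclavio, Curzi and Guerrieri~\cite{ACG} recast these quantified systems in non-wellfounded proof theory and characterised $\mathbf{FP}$ and $\mathbf{FP}/\mathsf{poly}$. Their soundness proof uses the fact that a stream can be consumed or moved, but never divided. Each stream can therefore be followed along a single path, its \emph{exponential flow}, and popping it releases only material of smaller depth.

This leaves a basic question: \emph{which functions does parsimonious logic represent when instantiation is unrestricted?} We call this system \emph{parsimonious System~F}, or $\PF$. It is remarked in~\cite{ACG} that exponentiation becomes representable. Iteration of closed affine functions is available, and gives the primitive recursive functions as in~\cite{DL}. In the other direction, reading $\oc A$ as $\N\to A$ embeds $\PF$ into System~F. We know of no better bounds in the literature, and both ends are plausible answers. The results of~\cite{DL,KPP} suggest primitive recursion.\footnote{We recall this answer being conjectured by Mazza, but cannot give a precise reference. Nothing below depends on the attribution.} On the other hand, general fixed points alone take linear logic to the strength of $\Pi^1_2\text{-}\mathsf{CA}_0$~\cite{CD}.

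\paragraph{Contributions}
We show that neither end is the answer. Let $\nuPF$ be the extension of $\PF$ by arbitrary streams over finitely many closed terms, as in~\cite{MT,ACG}.

\begin{theorem}\label{thm:main}
Let $f\colon\N^k\to\N$.
\begin{enumerate}
\item $f$ is representable in $\PF$ iff $f$ is provably recursive in $\PA$.
\item $f$ is representable in $\nuPF$ iff $f\le g$ pointwise for some $g$ provably recursive in $\PA$.
\end{enumerate}
\end{theorem}

So $\PF$ represents the Ackermann function, but it is strictly weaker than System~F, although its quantifiers are just as impredicative. Figure~\ref{fig:tour} shows the structure of the proof of the first item. The two directions use different methods.
\begin{itemize}
\item \emph{Soundness.} We let $\forall X$ range over recursively enumerable (r.e.) sets of values only, so that every type is interpreted arithmetically. We must then justify instantiating $X$ by a set $S$ that is not r.e. This is the Instantiation Theorem (Theorem~\ref{thm:inst}), our main technical contribution. We track the streams that cross the interface of a polymorphic term, much as exponential flows track streams in~\cite{ACG}. In a minimal failing run, whenever a value of type $X$ is handed to the term, the deepest tracked streams lie all in the value or all in its continuation. The other side must be correct for $S$. Thus a syntactic test replaces membership in $S$, and the failure already occurs at an r.e.\ set.

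The setting for this argument is standard: reducibility~\cite{GLT}, orthogonality~\cite{Pitts,Krivine}, extra machine instructions as in~\cite{Krivine}, and wrappers in the style of higher-order contracts~\cite{FF}.
\item \emph{Completeness.} We simulate the contraction of System~$\T$ by keeping arguments, as streams, in a linearly threaded store. Procedures are polymorphic in extensions of the store, as in O'Hearn and Reynolds' translation of Algol~\cite{OR}. Their target calculus has the usual exponential. The point of our variant is that it needs neither contraction nor digging.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzcd}[column sep=3cm,row sep=large]
\T \arrow[r,"\text{Theorem~\ref{thm:complete}}"] & \PF \arrow[d,"\text{Theorem~\ref{thm:sound}}"]\\
\PA \arrow[u,"\text{Theorem~\ref{thm:known}.1}"] & \ACA \arrow[l,"\text{Theorem~\ref{thm:known}.2}"]
\end{tikzcd}
\caption{Inclusions between classes of representable or provably recursive functions.}
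\label{fig:tour}
\end{figure}

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:pf} defines $\PF$ and $\nuPF$, and Section~\ref{sec:model} builds the realisability model. Sections~\ref{sec:sound} and~\ref{sec:complete} prove the two directions of Theorem~\ref{thm:main}.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Arithmetic and System $\T$}

A function is \emph{provably recursive} in a theory if it is computed by a Turing machine that the theory proves total. The theory $\ACA$ is second-order arithmetic with comprehension and induction for arithmetical formulas, possibly with set parameters.

System~$\T$ is the simply typed $\lambda$-calculus over a base type $\iota$, with constants $0:\iota$, $\s S:\iota\to\iota$ and $\s{It}_\sigma:\iota\to(\sigma\to\sigma)\to\sigma\to\sigma$. It is interpreted in the full type structure over $\N$, with $\s{It}_\sigma\,n\,f\,a=f^n(a)$. The predecessor and the usual recursor are definable:
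\begin{align*}
\s p\,n&=\s{It}\;n\;(\lambda g.\lambda h.\,h\,(g\,\s S))\;(\lambda h.0)\;(\lambda x.x),\\
\s R\,a\,f\,n&=\s{It}\;n\;(\lambda g.\lambda m.\,f\,(\s p\,m)\,(g\,(\s p\,m)))\;(\lambda m.a)\;n.
\end{align*}

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item (G\"odel, Kreisel; see~\cite{AF}.) A function is provably recursive in $\PA$ iff it is defined by a closed term of $\T$.
\item (See~\cite[Chapters III and IX]{Simpson}.) Every arithmetical sentence provable in $\ACA$ is provable in $\PA$. Moreover, $\ACA$ proves K\"onig's lemma.
\end{enumerate}
\end{theorem}

\subsection{A model with sequences}

Let $D$ be Scott's graph model $\mathcal P\omega$~\cite{Scott}. It is a non-trivial model of the untyped $\lambda\beta$-calculus in which every continuous function is representable. A pairing function on $\N$ gives an isomorphism $D\cong D^\N$, so we may regard any element of $D$ as a sequence. We write $\Delta d$ for the constant sequence with value $d$.

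\section{Parsimonious System F}\label{sec:pf}

This section presents the type systems, their evaluation, and representability.

\subsection{The type systems $\PF$ and $\nuPF$}

\begin{definition}[Types and terms]
Types, values and terms are given by
\begin{align*}
A,B&::=X\mid A\limp B\mid\forall X.A\mid\oc A,\\
V,W&::=x\mid\lambda x.M\mid\oc M\mid V\zip W\mid V::W,\\
M,N&::=V\mid MN\mid\lett{x::y}{V}{N}.
\end{align*}
All terms in this paper, typed or not, are \emph{affine}: each variable, free or bound, is used at most once, and the body $M$ of each \emph{box} $\oc M$ has no free term variables. We put $I:=\lambda x.x$. The notation $\Lambda X.M$ stands for $\lambda d.M$ with $d$ unused, and $M[B]$ stands for $MI$.
\end{definition}

The rules of $\PF$ are in Figure~\ref{fig:rules}. The value $\oc M$ is a constant stream, $\zip$ is pointwise application, and $::$ pushes an element onto a stream. When an arbitrary term is written in a position reserved for a value, we mean that it is first bound by a $\beta$-redex.

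\begin{figure}[t]
\[
\frac{}{\Gamma,x:A\vdash x:A}\qquad
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\limp B}\qquad
\frac{\Gamma\vdash M:A\limp B\quad\Gamma'\vdash N:A}{\Gamma,\Gamma'\vdash MN:B}
\]
\[
\frac{\Gamma\vdash M:A\quad X\notin\s{FV}(\Gamma)}{\Gamma\vdash\Lambda X.M:\forall X.A}\qquad
\frac{\Gamma\vdash M:\forall X.A}{\Gamma\vdash M[B]:A[B/X]}
\]
\[
\frac{\vdash M:A}{\Gamma\vdash\oc M:\oc A}\qquad
\frac{\Gamma\vdash V:\oc(A\limp B)\quad\Gamma'\vdash W:\oc A}{\Gamma,\Gamma'\vdash V\zip W:\oc B}
\]
\[
\frac{\Gamma\vdash V:A\quad\Gamma'\vdash W:\oc A}{\Gamma,\Gamma'\vdash V::W:\oc A}\qquad
\frac{\Gamma\vdash V:\oc A\quad\Gamma',x:A,y:\oc A\vdash N:B}{\Gamma,\Gamma'\vdash\lett{x::y}{V}{N}:B}
\]
\caption{Typing rules of $\PF$. The contexts $\Gamma,\Gamma'$ are disjoint, and $B$ is an arbitrary type.}
\label{fig:rules}
\end{figure}

\begin{remark}
These are the rules of second-order intuitionistic parsimonious logic. The last line of Figure~\ref{fig:rules} is Milner's law. The line above it is equivalent to functorial promotion: from $\vec x:\vec A\vdash M:B$ we get $\vec y:\oc\vec A\vdash\oc(\lambda\vec x.M)\zip y_1\zip\dots\zip y_n:\oc B$. The tensor is defined by $A\otimes B:=\forall Z.(A\limp B\limp Z)\limp Z$, with
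\[
(M,N):=(\lambda x.\lambda y.\Lambda Z.\lambda k.\,kxy)MN,\qquad
\lett{(x,y)}{M}{N}:=M[C](\lambda x.\lambda y.N),
\]
where $C$ is the type of $N$. Longer tuples and patterns are nested pairs.
\end{remark}

\begin{definition}[$\nuPF$]
The system $\nuPF$ has further values $\oc_{\alpha,i}(M_0,\dots,M_p)$, also called boxes, where the $M_j$ are closed, $i\in\N$, and $\alpha\colon\N\to\{0,\dots,p\}$ is any function. If $\vdash M_j:A$ for all $j$, then $\Gamma\vdash\oc_{\alpha,0}(M_0,\dots,M_p):\oc A$.
\end{definition}

\subsection{Evaluation and representability}

The \emph{head} of a closed value is a closed term, and its \emph{tail} is a closed value:
\[
\begin{array}{ll}
\hd(\oc M)=M, & \tl(\oc M)=\oc M,\\
\hd(V\zip W)=\hd(V)\,\hd(W), & \tl(V\zip W)=\tl(V)\zip\tl(W),\\
\hd(V::W)=V, & \tl(V::W)=W,\\
\hd(\oc_{\alpha,i}\vec M)=M_{\alpha(i)}, & \tl(\oc_{\alpha,i}\vec M)=\oc_{\alpha,i+1}\vec M.
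\end{array}
\]
Both are undefined on abstractions, and wherever a recursive call is undefined. \emph{Continuations} are the closed contexts $K::=[\cdot]\mid K[[\cdot]N]\mid K[V[\cdot]]$. Closed terms are evaluated by the deterministic rules
\begin{align*}
(\beta)\quad&K[(\lambda x.M)V]\to K[M[V/x]],\\
(\s{pop})\quad&K[\lett{x::y}{V}{N}]\to K[(\lambda x.N[\tl(V)/y])\,\hd(V)]\quad\text{if $\hd(V)$ is defined}.
\end{align*}

Natural numbers have type $\Nat:=\forall X.\oc(X\limp X)\limp X\limp X$. We put
\[
\num0:=\Lambda X.\lambda f.\lambda x.x,\qquad
\s{succ}:=\lambda n.\Lambda X.\lambda f.\lambda x.\,\lett{g::h}{f}{n[X]\,h\,(gx)},\qquad
\num{n+1}:=\s{succ}\,\num n.
\]
To read off a result we use the \emph{tallies} $\nu_0:=I$ and $\nu_{n+1}:=\lambda d.\nu_n$. Let $s:=\lambda x.\lambda d.x$, so that $s\,\nu_n\to\nu_{n+1}$, and let $\s{obs}(M):=M[X]\,(\oc s)\,\nu_0$.

\begin{definition}[Representability]
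A closed term $M:\Nat\limp\dots\limp\Nat\limp\Nat$ \emph{represents} $f\colon\N^k\to\N$ if $\s{obs}(M\,\num{n_1}\cdots\num{n_k})\to^*\nu_{f(n_1,\dots,n_k)}$ for all $n_1,\dots,n_k$.
\end{definition}

Terms have an evident interpretation in $D$. The box $\oc M$ denotes $\Delta M$, and $\oc_{\alpha,i}\vec M$ denotes $(M_{\alpha(i+j)})_{j\in\N}$. The operations $\zip$ and $::$ are pointwise application and prefixing, and $\s{let}$ binds the head and the tail of a sequence. We write $=_D$ for equality of denotations.

\begin{lemma}\label{lem:den}
If $M\to N$ then $M=_DN$. If $\nu_m=_D\nu_n$ then $m=n$.
\end{lemma}
\begin{proof}
By induction on $V$, the terms $\hd(V)$ and $\tl(V)$ denote the head and the tail of $V$ when they are defined. So both rules preserve denotations. If $\nu_m=_D\nu_{m+1+j}$, then applying both sides to $m+1$ arguments shows that every element of $D$ equals $\nu_j$, which is false.
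\end{proof}

Corollary~\ref{cor:den} will show that representability depends only on denotations, and hence not on our choice of evaluation order.

\section{An arithmetical realisability model}\label{sec:model}

We now interpret types as sets of untyped values in an extended language. Until Theorem~\ref{thm:sound} we consider only $\PF$.

\subsection{Casts and safety}

\begin{definition}[Extended terms]
\emph{Casts} are given by
\[
c::=\id\mid\gamma_{a,b}\mid(c_1,c_2,c_3)\qquad(a,b\in\N).
\]
We add terms $\cast cM$ and continuations $K[\cast c[\cdot]]$. If $c=(c_1,c_2,c_3)$ is a triple, then $\cast cV$ is a value, with
\[
\hd(\cast cV)=\cast{c_3}\hd(V),\qquad\tl(\cast cV)=\cast c\tl(V).
\]
Let $\Val_a$ be the $a$-th r.e.\ set of closed values of the extended language, and $\Con_b$ the $b$-th r.e.\ set of its continuations.
\end{definition}

A closed term is either a value or, uniquely, of the form $K[R]$ with $R$ one of
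\[
VW,\qquad\lett{x::y}{V}{N},\qquad\cast\id V,\qquad\cast{\gamma_{a,b}}V.
\]
We keep $(\beta)$ and $(\s{pop})$, and add the following rules:
\[
\begin{array}{lll}
(\s{app}) & K[(\cast{(c_1,c_2,c_3)}V)\,W]\to K[\cast{c_2}(V\,(\cast{c_1}W))],\\[2pt]
(\id) & K[\cast\id V]\to K[V],\\[2pt]
(\s{guard}) & K[\cast{\gamma_{a,b}}V]\to K[V'] & \text{for any }V'\in\Val_a,\\
& K[\cast{\gamma_{a,b}}V]\to K'[V] & \text{for any }K'\in\Con_b,\\
& K[\cast{\gamma_{a,b}}V]\to\nu_0,\\[2pt]
(\s{error}) & M\to M & \text{if $M$ is not a tally and no other rule applies.}
\end{array}
\]
Thus a triple is a wrapper whose components act on the argument, the result and the stream entries of a value. A \emph{guard} $\gamma_{a,b}$ replaces the current value, replaces the current continuation, or aborts. It is the only source of nondeterminism. The relation $\to$ is r.e., and the tallies are the only closed terms without reducts.

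\begin{definition}[Safety]
A closed term \emph{diverges} if it starts an infinite \emph{computable} sequence of reduction steps. Otherwise it is \emph{safe}.
\end{definition}

Safety is an arithmetical property, since computable sequences have indices. Removing or adding a first element preserves computability. So a term is safe iff all its one-step reducts are safe.

\subsection{Interpretation of types}

For sets $S,S'$ of closed values we define
\begin{align*}
S^\perp&:=\{K\mid K[V]\text{ is safe for all }V\in S\},\\
S^\bb&:=\{M\text{ a closed term}\mid K[M]\text{ is safe for all }K\in S^\perp\},\\
S\Rightarrow S'&:=\{V\text{ a closed value}\mid VW\in S'^\bb\text{ for all }W\in S\}.
\end{align*}
Note that $S\subseteq S^\bb$.

\begin{lemma}\label{lem:closure}\leavevmode
\begin{enumerate}
\item If $M'\in S^\bb$ and, for all $K$, the only reduct of $K[M]$ is $K[M']$, then $M\in S^\bb$.
\item Let $L$ be a continuation with $L[V]\in S'^\bb$ for all $V\in S$. Then $L[M]\in S'^\bb$ for all $M\in S^\bb$.
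\item If $M\in(S\Rightarrow S')^\bb$ and $N\in S^\bb$, then $MN\in S'^\bb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate. For item 2, if $K\in S'^\perp$ then $K[L[\cdot]]\in S^\perp$. For item 3, apply item 2 to $V[\cdot]$ for each $V\in S\Rightarrow S'$, and then to $[\cdot]N$.
\end{proof}

\begin{definition}[Interpretation]\label{def:int}
An \emph{environment} $\rho$ maps type variables to arbitrary sets of closed values. The set $\sem A_\rho$ of closed values is defined by
\begin{align*}
\sem X_\rho&:=\rho(X),\\
\sem{A\limp B}_\rho&:=\sem A_\rho\Rightarrow\sem B_\rho,\\
\sem{\oc A}_\rho&:=\{V\mid\text{for all $i$, $\hd(\tl^i(V))$ is defined and lies in }\sem A_\rho^\bb\},\\
\sem{\forall X.A}_\rho&:=\{V\mid VI\in\sem A^\bb_{\rho[X\mapsto\Val_a]}\text{ for all }a\in\N\}.
\end{align*}
\end{definition}

The last clause quantifies over numbers only. Hence, for each fixed $A$, the statement $V\in\sem A_\rho$ is an arithmetical formula in $V$ and the sets $\rho(X)$. By induction on $A$ we have
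\begin{equation}\label{eq:subst}
\sem{A[B/X]}_\rho=\sem A_{\rho[X\mapsto\sem B_\rho]}.
\end{equation}

\section{Soundness}\label{sec:sound}

The set $\sem B_\rho$ in~\eqref{eq:subst} need not be r.e., so Definition~\ref{def:int} does not obviously validate the elimination of $\forall$. We prove that it does, and then deduce soundness by formalising the model in $\ACA$.

\subsection{Casts along a type}

Fix a type variable $X$, distinct from all bound variables, and a new symbol $\star$. For each type $A$ we define expressions $A^+$ and $A^-$, built from $\id$, $\star$ and triples:
\[
X^+:=\id,\qquad X^-:=\star,\qquad Y^\pm:=\id\quad(Y\ne X),
\]
\[
(A\limp B)^\pm:=(A^\mp,B^\pm,\id),\qquad(\forall Y.A)^\pm:=(\id,A^\pm,\id),\qquad(\oc A)^\pm:=(\id,\id,A^\pm).
\]
Let $A^\pm_{a,b}$ be the cast obtained by replacing $\star$ with $\gamma_{a,b}$. A cast $c$ \emph{converts} $S$ to $S'$ if $\cast cV\in S'^\bb$ for all $V\in S$. By Lemma~\ref{lem:closure}.2, we then have $\cast cM\in S'^\bb$ for all $M\in S^\bb$.

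\begin{lemma}[Conversion]\label{lem:conv}
Suppose that $\Val_a\subseteq S^\bb$ and $\Con_b\subseteq S^\perp$. Let $\rho$ be any environment, and put $\rho_0:=\rho[X\mapsto\Val_a]$ and $\rho_1:=\rho[X\mapsto S]$. Then $A^+_{a,b}$ converts $\sem A_{\rho_0}$ to $\sem A_{\rho_1}$, and $A^-_{a,b}$ converts $\sem A_{\rho_1}$ to $\sem A_{\rho_0}$.
\end{lemma}
\begin{proof}
We use induction on $A$, for all $\rho$ at once, and omit the subscripts $a,b$.

Let $A=X$. The cast $\id$ converts $\Val_a$ to $S$ because $\Val_a\subseteq S^\bb$. For the guard, let $V\in S$ and $K\in\Val_a^\perp$. The reducts of $K[\cast{\gamma_{a,b}}V]$ are the terms $K[V']$ with $V'\in\Val_a$, the terms $K'[V]$ with $K'\in\Con_b\subseteq S^\perp$, and $\nu_0$. All of them are safe. The case $A=Y\ne X$ is trivial.

In the remaining cases the two signs are symmetric. We take $V\in\sem A_{\rho_0}$ and show that the value $\cast{A^+}V$ lies in $\sem A_{\rho_1}$.
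\begin{itemize}
\item Let $A=B\limp C$ and $W\in\sem B_{\rho_1}$. Then $(\cast{A^+}V)W$ reduces to $\cast{C^+}(V(\cast{B^-}W))$. By induction, $\cast{B^-}W\in\sem B_{\rho_0}^\bb$. So $V(\cast{B^-}W)\in\sem C_{\rho_0}^\bb$, and by induction the reduct lies in $\sem C_{\rho_1}^\bb$.
\item Let $A=\forall Y.B$. Then $(\cast{A^+}V)I$ reduces in two steps to $\cast{B^+}(VI)$. For each $e\in\N$, apply the induction hypothesis with $\rho[Y\mapsto\Val_e]$.
\item Let $A=\oc B$. Then $\hd(\tl^i(\cast{A^+}V))=\cast{B^+}\hd(\tl^i(V))$, and the induction hypothesis applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Live casts and their rank}

We need to follow the descendants of one cast $A^+$ through a computation, before choosing $a$ and $b$.

\begin{definition}[Marked terms]
\emph{Marked} terms, values and continuations are extended ones that may also contain \emph{live casts} $\live c$, where $c$ is built from $\id$, $\star$ and triples. No live cast may occur inside a box. Live casts obey the same definitions and rules as ordinary casts, and the components extracted from a live triple are live. A term $K[\live\star V]$ is called a \emph{stop}. No rule applies to a stop, not even $(\s{error})$.

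The \emph{erasure} $\er P$ is obtained by deleting all live casts from $P$. Ordinary casts are kept.
\end{definition}

The sets $\Val_a$ and $\Con_b$ still consist of unmarked objects. Erasure maps values to values and continuations to continuations. It commutes with substitution, $\hd$ and $\tl$, and it does not affect whether $\hd$ and $\tl$ are defined.

\begin{lemma}[Simulation]\label{lem:sim}
Let $P$ be a closed marked term that is not a stop, and let $\er P\to N$. From $P$ and $N$ one can compute a step $P\to P'$ with $\er{P'}=\er P$ or $\er{P'}=N$.
\end{lemma}
\begin{proof}
If $P$ is a value, then $\er P$ is a value with a reduct, so it is not a tally. Neither is $P$, and we use $(\s{error})$. Otherwise let $P=K[R]$ be the unique decomposition. If $R$ is $\live\id V$ or $(\live cV)W$, then the rule $(\id)$ or $(\s{app})$ leaves the erasure unchanged.

In all other cases $\er K[\er R]$ is the decomposition of $\er P$, and the same rule applies to $P$ and to $\er P$. A deterministic rule commutes with erasure. For $(\s{guard})$, we search through $\Val_a$ and $\Con_b$ for a choice that yields $N$, and make that choice in $P$.
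\end{proof}

\begin{definition}[Rank]
The \emph{height} of $\id$ and of $\star$ is $0$. The height of a triple is one more than the greatest height of its components. The \emph{rank} $\rk(P)$ of a marked term or continuation is the pair $(h,m)$, where $h$ is the greatest height of a live cast in $P$ and $m$ is the number of occurrences of live casts of that height. If there are no live casts, the rank is $(0,0)$. Ranks are ordered lexicographically.
\end{definition}

The next lemma is the only place where parsimony is used. It plays the role that the invariance of exponential flows plays in~\cite{ACG}.

\begin{lemma}[Key Lemma]\label{lem:key}\leavevmode
\begin{enumerate}
\item If $P\to P'$ is a step between marked terms, then $\rk(P')\le\rk(P)$.
\item If a stop $K[\live\star V]$ has rank $r$, then $\rk(V)<r$ or $\rk(K)<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, it suffices to show that no step copies a live cast, and that each live cast created by a step has smaller height than one that was already present.

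In $(\beta)$, the variable occurs at most once, and not inside a box. The rule $(\s{app})$ replaces a triple by two of its components. The rules $(\id)$, $(\s{guard})$ and $(\s{error})$ introduce no live casts.

In $(\s{pop})$, the variable $y$ occurs at most once, and not inside a box. By induction on $V$, each live cast of $V$ appears exactly once in the pair $\hd(V),\tl(V)$, and the only other live casts in this pair are third components of live triples of $V$. Here we use that boxes, whose bodies go to both the head and the tail, contain no live casts.

For item 2, let $r=(h,m)$. We have $m\ge1$, since a stop contains a live cast. If $\rk(V)\not<r$, then $V$ contains all $m$ live casts of height $h$. So $K$ contains none of them, and $\rk(K)<r$.
\end{proof}

\subsection{Instantiation theorem}

\begin{theorem}[Instantiation]\label{thm:inst}
Suppose that $M\in\sem A^\bb_{\rho[X\mapsto\Val_a]}$ for all $a\in\N$. Then $M\in\sem A^\bb_{\rho[X\mapsto S]}$ for every set $S$ of closed values.
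\end{theorem}
\begin{proof}
Suppose that $K_0[M]$ diverges for some $K_0\in\sem A^\perp_{\rho[X\mapsto S]}$. We shall find $a,b$ such that
\begin{equation}\label{eq:goal}
\Val_a\subseteq S^\bb,\qquad\Con_b\subseteq S^\perp,\qquad K_0[\cast{A^+_{a,b}}M]\text{ diverges}.
\end{equation}
This is a contradiction, because the hypothesis on $M$ and Lemma~\ref{lem:conv} give $\cast{A^+_{a,b}}M\in\sem A^\bb_{\rho[X\mapsto S]}$.

\emph{A minimal counterexample.} From a stop $K[\live\star V]$ we allow two kinds of \emph{legal move}:
\begin{itemize}
\item[(L)] go to $K[V']$, for any unmarked value $V'\in S^\bb$;
\item[(R)] go to $K'[V]$, for any unmarked continuation $K'\in S^\perp$.
\end{itemize}
Their results have ranks $\rk(K)$ and $\rk(V)$ respectively, so legal moves do not increase the rank. Let $P_0:=K_0[\live{A^+}M]$. Let $\mathcal B$ be the set of marked terms $P$ such that $P$ is reachable from $P_0$ by finitely many steps and legal moves, and $\er P$ diverges. Since $\er{P_0}=K_0[M]$, we have $P_0\in\mathcal B$.

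Choose $Q_0\in\mathcal B$ of least rank $r$. Fix a finite path from $P_0$ to $Q_0$, and a computable reduction sequence $\er{Q_0}=N_0\to N_1\to\cdots$.

\emph{A computable continuation of the path.} We define marked terms $Q_i$ and numbers $j_i$ with $\er{Q_i}=N_{j_i}$, starting from $j_0=0$.
\begin{enumerate}
\item[(a)] If $Q_i$ is not a stop, apply Lemma~\ref{lem:sim} to $N_{j_i}\to N_{j_i+1}$. This gives a step $Q_i\to Q_{i+1}$, and $j_{i+1}$ is $j_i$ or $j_i+1$ accordingly.
\item[(b)] If $Q_i=K[\live\star V]$ and $\rk(V)<r$, put $Q_{i+1}:=K[\er V]$ and $j_{i+1}:=j_i$.
\item[(c)] If $Q_i=K[\live\star V]$ and $\rk(V)\ge r$, put $Q_{i+1}:=\er K[V]$ and $j_{i+1}:=j_i$.
\end{enumerate}
This definition does not mention $S$, and the sequence $(Q_i)$ is computable. Every $\er{Q_i}$ diverges.

\emph{The moves are legal.} We show by induction on $i$ that $Q_i\in\mathcal B$ and that the moves in (b) and (c) are legal. Assume $Q_i\in\mathcal B$. Then $\rk(Q_i)=r$, by minimality and because ranks do not increase. Case (a) is clear.

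In case (b), suppose that $\er V\notin S^\bb$. Then $K'[\er V]$ diverges for some $K'\in S^\perp$. The move (R) from $Q_i$ to $K'[V]$ shows that $K'[V]\in\mathcal B$. But this term has rank $\rk(V)<r$, contradicting minimality. So $\er V\in S^\bb$, and (b) is an instance of (L).

In case (c), Lemma~\ref{lem:key}.2 gives $\rk(K)<r$. Suppose that $\er K\notin S^\perp$. Then $\er K[V']$ diverges for some $V'\in S\subseteq S^\bb$. The move (L) from $Q_i$ to $K[V']$ shows that $K[V']\in\mathcal B$. But this term has rank $\rk(K)<r$, again a contradiction. So $\er K\in S^\perp$, and (c) is an instance of (R).

In all three cases $Q_{i+1}$ is reachable and its erasure diverges, so $Q_{i+1}\in\mathcal B$.

\emph{The choice of $a$ and $b$.} Prefix the fixed finite path to $(Q_i)$. We obtain an infinite computable sequence of steps and legal moves, starting from $P_0$. The values inserted by its (L) moves form an r.e.\ set $\Val_a\subseteq S^\bb$. The continuations inserted by its (R) moves form an r.e.\ set $\Con_b\subseteq S^\perp$. These objects are unmarked, so they do not contain $\star$.

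Now replace $\star$ by $\gamma_{a,b}$ throughout the sequence, and regard all casts as ordinary. Steps remain steps, and legal moves become $(\s{guard})$ steps. The result is an infinite computable reduction sequence from $K_0[\cast{A^+_{a,b}}M]$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{Adequacy and the soundness theorem}

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $x_1:A_1,\dots,x_n:A_n\vdash M:A$ in $\PF$, and let $V_j\in\sem{A_j}_\rho$ for all $j$. Then $M[\vec V/\vec x]\in\sem A^\bb_\rho$. If $M$ is a value, then $M[\vec V/\vec x]\in\sem A_\rho$.
\end{lemma}
\begin{proof}
We use induction on the derivation, for all $\rho$ at once, and leave the substitution implicit.
\begin{itemize}
\item The variable rule is trivial. Abstraction and application follow from items 1 and 3 of Lemma~\ref{lem:closure}.
\item For $\Lambda X.M$, apply the induction hypothesis with $\rho[X\mapsto\Val_a]$ for each $a$, and then Lemma~\ref{lem:closure}.1. The interpretation of the context is unchanged, since $X$ is not free in it.
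\item For $M[B]$, let $V\in\sem{\forall X.A}_\rho$. Theorem~\ref{thm:inst} applied to $VI$ and $S=\sem B_\rho$, together with~\eqref{eq:subst}, gives $VI\in\sem{A[B/X]}^\bb_\rho$. Now apply Lemma~\ref{lem:closure}.2 to $[\cdot]I$.
\item All entries of $\oc M$ are $M$. The entries of $V::W$ are $V$ and those of $W$. The $i$-th entry of $V\zip W$ is $\hd(\tl^i(V))\,\hd(\tl^i(W))$, to which Lemma~\ref{lem:closure}.3 applies.
\item For $\lett{x::y}{V}{N}$ we have $V\in\sem{\oc A}_\rho$, so $\hd(V)\in\sem A^\bb_\rho$ and $\tl(V)\in\sem{\oc A}_\rho$. The induction hypothesis and Lemma~\ref{lem:closure}.1 give $\lambda x.N[\tl(V)/y]\in\sem{A\limp B}_\rho$. We conclude by items 3 and 1 of the same lemma.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $M:\Nat\limp\dots\limp\Nat\limp\Nat$ be a closed term of $\PF$ or $\nuPF$. Then $M$ represents a total function $f$. Moreover:
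\begin{enumerate}
\item if $M$ is in $\PF$, then $f$ is provably recursive in $\PA$;
\item if $M$ is in $\nuPF$, then $f$ is bounded by a function provably recursive in $\PA$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first check that each instance of Lemma~\ref{lem:adequacy}, for a fixed derivation, is provable in $\ACA$, with set variables for the environment. The inductions on types and on derivations are carried out externally, and involve finitely many types. For each of them, $\sem A_\rho$ exists by arithmetical comprehension. In the proof of Theorem~\ref{thm:inst}, the set $\mathcal B$ is arithmetical in $S$. The choice of $r$ uses the least number principle twice, once for each component, and the induction on $i$ has an arithmetical hypothesis. Lemmas~\ref{lem:sim} and~\ref{lem:key} are arithmetical statements proved by induction on syntax. All of this is available in $\ACA$.

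Let $M$ be in $\PF$, and reason in $\ACA$. Adequacy holds for $M$, $\num0$ and $\s{succ}$. By Lemma~\ref{lem:closure}.3 and arithmetical induction, $\num n\in\sem\Nat^\bb$ for all $n$. Hence $M\,\num{n_1}\cdots\num{n_k}\in\sem\Nat^\bb$ for all $\vec n$.

The tallies form an r.e.\ set $E$. If $X$ is interpreted by $E$, then $\oc s\in\sem{\oc(X\limp X)}$ and $\nu_0\in\sem X$. By Lemma~\ref{lem:closure}, the term $\s{obs}(M\,\num{n_1}\cdots\num{n_k})$ lies in $E^\bb$. It is therefore safe, since $[\cdot]\in E^\perp$. It contains no casts, so its reduction sequence is unique and computable. By safety this sequence is finite. Hence it never uses $(\s{error})$, and it ends in a tally.

We have shown that $\ACA$ proves that evaluation reaches a tally for all $\vec n$. This is an arithmetical sentence, so $\PA$ proves it too. This gives item 1.

Now let $M$ be in $\nuPF$. It mentions finitely many functions $\vec\alpha$, each with a given finite range. Allow the boxes $\oc_{\alpha,i}\vec N$, for $\alpha$ among $\vec\alpha$, in the extended language, and read ``computable'' and ``r.e.'' relative to $\vec\alpha$. In Lemma~\ref{lem:key} the new boxes behave like the old ones, since they contain no live casts. In Lemma~\ref{lem:adequacy} each of their entries is one of the $N_j$. Nothing else changes. So $\ACA$ proves that evaluation reaches a tally for all $\vec n$ and \emph{all} $\vec\alpha$ with the given ranges.

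The first $t$ steps of evaluation consult only the first $t$ values of each $\alpha$. For fixed $\vec n$, consider the initial segments of $\vec\alpha$, of any length $t$, on which no tally is reached within $t$ steps. They form a finitely branching tree without infinite paths. By K\"onig's lemma, $\ACA$ proves that for every $\vec n$ there is a $t$ such that a tally is reached within $t$ steps on all initial segments of length $t$. This sentence is arithmetical, so $\PA$ proves it. Let $g(\vec n)$ be the largest of the finitely many outputs obtained for the least such $t$. Then $g$ is provably recursive in $\PA$, and $f\le g$.
\end{proof}

Together with Lemma~\ref{lem:den}, the totality just proved gives the following.

\begin{corollary}\label{cor:den}
A closed term $M:\Nat\limp\dots\limp\Nat\limp\Nat$ of $\PF$ or $\nuPF$ represents $f$ iff $\s{obs}(M\,\num{n_1}\cdots\num{n_k})=_D\nu_{f(\vec n)}$ for all $\vec n$.
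\end{corollary}

In particular, adding conversions that are valid in $D$, such as reduction under binders or the fusion of $\oc M\zip\oc N$ into $\oc(MN)$, does not change the representable functions.

\section{Completeness}\label{sec:complete}

In this section we translate System~$\T$ into $\PF$. By Corollary~\ref{cor:den} we can verify the translation in $D$, so we identify terms with their denotations. Call $d\in D$ a \emph{numeral for} $n$ if $d[X]\,(\Delta f)\,x=f^n(x)$ for all $f,x\in D$. Then $\num0$ is a numeral for $0$, and $\s{succ}$ maps numerals for $n$ to numerals for $n+1$. If $d$ is a numeral for $n$, then $\s{obs}(d)=\nu_n$.

\subsection{Stores and links}

For types $F,G,A$ we define
\[
\St_F(A):=F\limp F\otimes A,\qquad\Link(F,G):=\forall Z.\,\St_G(Z)\limp\St_F(Z).
\]
A term of type $\St_F(A)$ computes with a store of type $F$. A link lets a computation on a store of type $G$ run on a store of type $F$. We use the notations
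\begin{align*}
\s{ret}\,M&:=\lambda w.(w,M), & (x\leftarrow M;N)&:=\lambda w.\,\lett{(w',x)}{Mw}{Nw'},\\
\s{here}&:=\Lambda Z.\lambda h.h, & \ell\circ\ell'&:=\Lambda Z.\lambda h.\,\ell[Z](\ell'[Z]h).
\end{align*}

In $D$, we say that $h$ \emph{yields $z$ at $w$} if $hw=(w,z)$. It \emph{computes $n$ at $w$} if it yields a numeral for $n$ at $w$. We say that $\ell$ \emph{links $u$ to $w$} if, whenever $h$ yields $z$ at $w$, the element $\ell[Z]h$ yields $z$ at $u$. So $\s{here}$ links $w$ to $w$. If $\ell$ links $u$ to $w$ and $\ell'$ links $w$ to $v$, then $\ell\circ\ell'$ links $u$ to $v$.

\begin{definition}[Translation of types]
For a $\T$-type $\sigma=\sigma_1\to\dots\to\sigma_n\to\iota$ with $n\ge0$, and a $\PF$-type $F$, let
\[
\sigma^F:=\forall U.\ \oc\Link(U,F)\limp\oc\sigma_1^U\limp\dots\limp\oc\sigma_n^U\limp\St_U(\Nat).
\]
For $h,w\in D$ and a functional $\varphi$ of type $\sigma$, we define $h\Vdash_w\varphi$ by induction on $\sigma$. It holds if, whenever $\ell$ links $u$ to $w$ and $b_i\Vdash_u\psi_i$ for $1\le i\le n$, the element
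\[
h[U]\,(\Delta\ell)\,(\Delta b_1)\cdots(\Delta b_n)
\]
computes $\varphi\,\psi_1\cdots\psi_n$ at $u$.
\end{definition}

Here $F$ is the type of the store on which a procedure is defined, and $U$ is the type of the store of its caller.

\subsection{Frames and calls}

A procedure of type $\sigma^F$ runs on a \emph{frame}, which consists of its caller's store and the streams it has received. Frames have type
\[
F':=U\otimes\oc E_0\otimes\dots\otimes\oc E_n,\qquad E_0:=\Link(U,F),\qquad E_i:=\sigma_i^U\quad(1\le i\le n),
\]
where $U$ is a fresh type variable. Write $\vec e$ for $e_0,\dots,e_n$. We have the following closed terms:
\[
\begin{array}{lll}
\s{own}&:=\Lambda Z.\lambda h.\lambda(u,\vec e).\ \lett{(u',z)}{hu}{((u',\vec e),z)} &:\Link(F',U),\\[2pt]
\s{get}_i&:=\lambda(u,\vec e).\ \lett{x::y}{e_i}{((u,\vec e\,[y/e_i]),x)} &:\St_{F'}(E_i),\\[2pt]
\s{up}&:=\Lambda Z.\lambda h.\ (\ell\leftarrow\s{get}_0;\ \s{own}[Z](\ell[Z]h)) &:\Link(F',F).
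\end{array}
\]
For a possibly open term $N:\St_{F'}(\Nat)$, such that $U$ is not free in its context, let
\[
\s{abs}(N):=\Lambda U.\lambda\vec e.\lambda u.\ \lett{((u',\vec e\,'),r)}{N(u,\vec e)}{(u',r)}\quad:\sigma^F.
\]
For a possibly open term $h:\sigma^G$, and closed terms $\ell:\Link(F,G)$ and $c_i:\sigma_i^F$, let
\[
\s{call}(h,\ell,c_1,\dots,c_n):=h[F]\,(\oc\ell)\,(\oc c_1)\cdots(\oc c_n)\quad:\St_F(\Nat).
\]
A \emph{frame over $w$ for $\vec\psi$} is an element $w'=(u,\Delta\ell,\Delta b_1,\dots,\Delta b_n)$ of $D$ such that $\ell$ links $u$ to $w$ and $b_i\Vdash_u\psi_i$ for all $i$.

\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item If $w'$ is a frame as above, then $\s{own}$ links $w'$ to $u$, $\s{up}$ links $w'$ to $w$, and $\s{get}_i$ yields $b_i$ at $w'$ for $1\le i\le n$.
\item Suppose that, for all $\vec\psi$, the element $N$ computes $\varphi\vec\psi$ at every frame over $w$ for $\vec\psi$. Then $\s{abs}(N)\Vdash_w\varphi$.
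\item If $h\Vdash_v\varphi$, if $\ell$ links $w$ to $v$, and if $c_i\Vdash_w\psi_i$ for all $i$, then $\s{call}(h,\ell,\vec c)$ computes $\varphi\vec\psi$ at $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $hu=(u,z)$, then $\s{own}[Z]\,h\,w'=(w',z)$. The tail of a constant sequence is the sequence itself, so $\s{get}_0$ yields $\ell$ and $\s{get}_i$ yields $b_i$ at $w'$. Hence, at $w'$, the link $\s{up}$ acts as $\s{own}\circ\ell$. This proves item 1.

For item 2, if $Nw'=(w',r)$ then $\s{abs}(N)[U](\Delta\ell)(\Delta b_1)\cdots(\Delta b_n)\,u=(u,r)$. Item 3 is the definition of $\Vdash$.
\end{proof}

\subsection{Translation of terms}

A \emph{scope} for a $\T$-context consists of a type $F$ and, for each variable $x:\tau$ of the context, a type $G_x$ and closed terms
\[
\s{link}_x:\Link(F,G_x),\qquad\s{fetch}_x:\St_F(\tau^{G_x}).
\]
We denote a scope by its type $F$. An element $w\in D$ \emph{matches} a valuation $\eta$ of the context if, for each $x$, there are $v$ and $h$ such that $\s{link}_x$ links $w$ to $v$, $\s{fetch}_x$ yields $h$ at $w$, and $h\Vdash_v\eta(x)$.

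A scope $F$ is extended by variables $x_1:\sigma_1,\dots,x_n:\sigma_n$ to a scope on the frame type $F'$, as follows.
\begin{itemize}
\item An old variable $x:\tau$ keeps $G_x$, and receives the terms $\s{up}\circ\s{link}_x$ and $\s{up}[\tau^{G_x}]\,\s{fetch}_x$.
\item The new variable $x_i$ receives the type $U$ and the terms $\s{own}$ and $\s{get}_i$.
\end{itemize}
By Lemma~\ref{lem:frames}.1, if $w$ matches $\eta$, then every frame over $w$ for $\vec\psi$ matches $\eta[\vec x\mapsto\vec\psi]$.

Every term of $\T$ is $\beta\eta$-equal to a \emph{long normal form} $\lambda\vec x.\,y\,M_1\cdots M_p$. Here the body has type $\iota$, the head $y$ is a variable or a constant, and the $M_j$ are long normal forms. We identify terms with their long normal forms.

\begin{definition}[Translation of terms]
Let $M=\lambda\vec x.\,y\,M_1\cdots M_p$. Let $F$ be a scope for the context of $M$, and $F'$ its extension by $\vec x$. We put
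\[
M^F:=
\begin{cases}
\s{abs}\bigl(h\leftarrow\s{fetch}_y;\ \s{call}(h,\s{link}_y,M_1^{F'},\dots,M_p^{F'})\bigr)&\text{if $y$ is a variable},\\[2pt]
\s{abs}\bigl(\s{call}(\hat y_{F'},\s{here},M_1^{F'},\dots,M_p^{F'})\bigr)&\text{if $y$ is a constant},
\end{cases}
\]
where $\s{fetch}_y$ and $\s{link}_y$ are taken in $F'$, and $\hat y_{F'}$ is supplied by Lemma~\ref{lem:const} below.
\end{definition}

Say that a constant $y:\tau$ is \emph{implemented} if, for every type $F$, we have a closed term $\hat y_F:\tau^F$ such that $\hat y_F\Vdash_wy$ for all $w\in D$.

\begin{lemma}\label{lem:trans}
Let $M:\sigma$ be a term of $\T$ whose constants are implemented. Then $M^F$ is a closed term of type $\sigma^F$. If $w$ matches $\eta$, then $M^F\Vdash_w\varphi$, where $\varphi$ is the value of $M$ under $\eta$.
\end{lemma}
\begin{proof}
We use induction on $M$. The terms $M_j^{F'}$ and the links are closed, so they can be boxed, and $M^F$ is well typed. Let $w'$ be a frame over $w$ for $\vec\psi$. It matches $\eta':=\eta[\vec x\mapsto\vec\psi]$. By induction, each $M_j^{F'}$ is related at $w'$ to the value of $M_j$ under $\eta'$. By Lemma~\ref{lem:frames}.3, the argument of $\s{abs}$ computes the value of $yM_1\cdots M_p$ under $\eta'$ at $w'$. This value is $\varphi\vec\psi$, so Lemma~\ref{lem:frames}.2 applies.
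\end{proof}

\begin{lemma}\label{lem:const}
All constants of $\T$ are implemented.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:trans} only for terms without constants. Regard $F$ as a scope for the empty context, and let $F'$ be its extension by variables for all the arguments of the constant. Let $w'$ be a frame over $w$. It matches the valuation $\eta$ that gives these variables their values. For a variable $x:\iota$, the term
\[
\s{val}(x):=(h\leftarrow\s{fetch}_x;\ \s{call}(h,\s{link}_x))
\]
computes $\eta(x)$ at $w'$. By Lemma~\ref{lem:frames}.2 we can therefore take
\[
\hat0_F:=\s{abs}(\s{ret}\,\num0),\qquad\hat{\s S}_F:=\s{abs}\bigl(m\leftarrow\s{val}(x);\ \s{ret}\,(\s{succ}\,m)\bigr).
\]

The arguments of $\s{It}_\sigma$ are $n:\iota$, $f:\sigma\to\sigma$, $a:\sigma$, and the arguments $\vec y$ of $\sigma$. We iterate at the type $\kappa:=\sigma\to\iota$, where the iterated function uses its argument only once. Let $F''$ be the extension of $F'$ by $x:\sigma$, and put
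\begin{align*}
k_0&:=(\lambda x.\,x\,\vec y)^{F'}&&:\kappa^{F'},\\
\s{step}&:=\lambda k.\ \s{abs}\bigl(\s{call}(k,\s{up},(fx)^{F''})\bigr)&&:\kappa^{F'}\limp\kappa^{F'},\\
\widehat{\s{It}}_F&:=\s{abs}\bigl(m\leftarrow\s{val}(n);\ \s{call}(m[\kappa^{F'}]\,(\oc\s{step})\,k_0,\ \s{here},\ a^{F'})\bigr).
\end{align*}
The variable $k$ occurs once and outside boxes, and $\s{step}$ is closed, so these terms are well typed.

Let $\chi_0$ be the functional $\xi\mapsto\xi\,\eta(\vec y)$. By Lemma~\ref{lem:trans}, $k_0\Vdash_{w'}\chi_0$. By Lemmas~\ref{lem:frames} and~\ref{lem:trans}, if $k\Vdash_{w'}\chi$ then $\s{step}\,k\Vdash_{w'}\chi\circ\eta(f)$. So if $m$ is a numeral for $j=\eta(n)$, then
\[
m[\kappa^{F'}]\,(\oc\s{step})\,k_0=\s{step}^j(k_0)\ \Vdash_{w'}\ \chi_0\circ\eta(f)^j.
\]
The call therefore computes $\eta(f)^j(\eta(a))\,\eta(\vec y)$ at $w'$, and Lemma~\ref{lem:frames}.2 concludes the proof.
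\end{proof}

\subsection{Completeness theorem}

\begin{theorem}[Completeness]\label{thm:complete}
Let $f\colon\N^k\to\N$.
\begin{enumerate}
\item If $f$ is provably recursive in $\PA$, then $f$ is representable in $\PF$.
\item If $f$ is bounded by a function provably recursive in $\PA$, then $f$ is representable in $\nuPF$.
\end{enumerate}
\end{theorem}
\begin{proof}
For item 1, let $M$ be a closed term of $\T$ that defines $f$. Take $F:=\oc\Nat$ as a scope for the empty context, and let $w:=\oc\num0$. By Lemmas~\ref{lem:trans} and~\ref{lem:const}, $M^F\Vdash_wf$. It remains to turn the inputs into streams. Put
\begin{align*}
\s{const}&:=\lambda m.\Lambda U.\lambda e.\ \s{ret}\,m&&:\Nat\limp\iota^F,\\
\s{rep}&:=\lambda m.\ \oc\s{const}\zip\bigl(m[\oc\Nat]\,(\oc(\lambda y.\,\oc\s{succ}\zip y))\,(\oc\num0)\bigr)&&:\Nat\limp\oc\iota^F.
\end{align*}
Then $\s{rep}\,\num n=\Delta(\s{const}\,\num n)$ and $\s{const}\,\num n\Vdash_wn$. Hence the term
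\[
\lambda m_1\dots\lambda m_k.\ \lett{(u,r)}{M^F[F]\,(\oc\s{here})\,(\s{rep}\,m_1)\cdots(\s{rep}\,m_k)\,w}{r}
\]
maps $\num{n_1},\dots,\num{n_k}$ to a numeral for $f(\vec n)$. It represents $f$ by Corollary~\ref{cor:den}.

For item 2, let $f\le g$ with $g$ definable in $\T$. Fix a primitive recursive bijection $\pi\colon\N^{k+1}\to\N$. Let $\alpha(\pi(\vec n,i))$ be $1$ if $i<f(\vec n)$, and $0$ otherwise. Then
\[
f(\vec n)=\sum_{i<g(\vec n)}\alpha(\pi(\vec n,i)),
\]
so $f$ is definable in $\T$ extended by a constant for $\alpha$. Let $\s{tail}:=\lambda z.\,\lett{x::y}{z}{y}$ and
\[
\s{bit}:=\lambda m.\ \lett{x::y}{m[\oc\Nat]\,(\oc\s{tail})\,(\oc_{\alpha,0}(\num0,\num1))}{x}\quad:\Nat\limp\Nat.
\]
This closed term maps every numeral for $j$ to $\num{\alpha(j)}$. We implement the new constant like $\s S$, with $\s{bit}$ in place of $\s{succ}$, and conclude as in item 1.
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together prove Theorem~\ref{thm:main}.

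\begin{remark}\label{rem:linear}
The terms built for item 1 never push onto a stream, and they discard only variables whose type has the form $\oc A$. They thus lie in the intuitionistic fragment of the parsimonious linear logic of~\cite{ACG}, with unrestricted instantiation. So Theorem~\ref{thm:main}.1 holds for that fragment too: neither pushing nor general weakening adds any function.
\end{remark}

\section{Conclusion and future work}

Lifting the restriction on instantiation takes parsimonious logic from polynomial time to exactly the provably recursive functions of $\PA$. Polymorphism recovers enough sharing to interpret System~$\T$. It goes no further because streams cannot be divided, which reduces quantification over all sets of values to quantification over r.e.\ sets. Two questions remain.

\paragraph{Classical proofs}
By Remark~\ref{rem:linear}, our lower bound also concerns the classical sequent calculus of~\cite{ACG} with unrestricted instantiation. Our upper bound is proved for the intuitionistic calculus only. The proof of Theorem~\ref{thm:inst} treats values and continuations almost symmetrically, so we expect it to extend.

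\paragraph{Ordinal bounds}
The soundness proof is non-constructive and assigns no ordinals to terms. It would be interesting to obtain an explicit assignment below $\varepsilon_0$, and to find a syntactic measure on typing derivations that matches the fragments $\mathsf I\Sigma_n$ of $\PA$.

\end{document}
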